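# Sharp Harris theorems: the exact threshold and optimal rates under drift and local contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Gerber proved that a geometric drift condition and a local contraction condition make a Markov kernel a strict Kantorovich contraction. We replace local contraction by an arbitrary Lipschitz profile, which may be expanding and unbounded, and find the exact threshold for stability. For bounded profiles we determine the optimal contraction rate over all costs. For a large class of unbounded profiles we determine the optimal rate of convergence, which is subexponential. For polynomial growth it is $\exp(-(A+o(1))\sqrt n)$ with an explicit $A$. In total variation we strictly improve the Hairer–Mattingly rate and, for an explicit range of parameters, obtain the optimal rate in Harris' theorem.

## 1. Setting and known results

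Let $S$ be a Polish space, $P$ a Markov kernel on $S$, and $V:S\to[0,\infty)$ lower semicontinuous (l.s.c.). Put $\varpi(x,y)=V(x)+V(y)$. A *semi-distance* is an l.s.c. function $\phi:S^2\to[0,\infty)$ vanishing exactly on the diagonal. Write $D_\phi(\mu,\nu)$ for the infimum of $\int\phi$ over couplings of $\mu$ and $\nu$, and
$$\beta_\phi(P)=\sup_{\mu\ne\nu}\frac{D_\phi(\mu P,\nu P)}{D_\phi(\mu,\nu)},$$
where $\mu,\nu$ range over probability measures integrating $V$. Put $\|\mu-\nu\|_{\rm tv}=\sup_A|\mu(A)-\nu(A)|$.

Fix $\epsilon\in(0,1)$, $c>0$ and a nondecreasing *profile* $\gamma:[0,\infty)\to(0,\infty)$. A *system* is a tuple $(S,P,V,\kappa)$, where $\kappa\le C_\kappa(1+\varpi)$ is a semi-distance and
$$PV\le\epsilon V+c,\tag{D}$$
$$D_\kappa(\delta_xP,\delta_yP)\le\gamma(\varpi(x,y))\,\kappa(x,y)\qquad(x,y\in S).\tag{C}$$
It is a *metric system* if $S$ is countable and $\kappa$ is a bounded complete metric inducing its topology. Throughout,
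$$v_*=\frac c{1-\epsilon},\qquad w_*=2v_*,\qquad \tau(w)=\epsilon w+2c,\qquad L=\log(1/\epsilon).$$

**General costs.** The hypotheses of Del Moral and Gerber [1] give (C) with $\gamma=1-\alpha$ on $[0,r]$ and $\gamma=1$ beyond, where $r>w_*$. Their main theorem states that $\beta_{\kappa_{\iota,\rho}}(P)<1$ for
$$\kappa_{\iota,\rho}=\kappa^\iota(1+\rho\varpi)^{1-\iota},$$
with $\iota\in[1/2,1)$ and a suitable $\rho>0$. Such costs go back to Hairer, Mattingly and Scheutzow [2].

The strongest result of this kind that we know is due to Qin and Hobert [3, Theorem 2.6]. Applied to (D) and (C) with the Lyapunov function $\rho V$, it gives the rate
$$\sup_{w\ge0}\ \gamma(w)^\iota\Big(\frac{1+\rho\tau(w)}{1+\rho w}\Big)^{1-\iota},\qquad \iota\in(0,1).\tag{1}$$
This allows some expansion. However, the fraction is at least $\epsilon$, so (1) is infinite when $\gamma$ is unbounded. The subgeometric theorems of [4, 5] assume non-expansion, and those of [6] assume non-expansion in a weighted metric.

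**Total variation.** Suppose that $\|\delta_xP-\delta_yP\|_{\rm tv}\le1-\alpha$ whenever $\varpi(x,y)\le r$, where $r>2v_*$. The second part of the main theorem of [1] gives a contraction in a weighted total variation norm, as in Hairer and Mattingly [7]. Optimizing the weight in [7] (see [8, §2]) gives the larger root $\lambda_{\rm HM}$ of
$$(\lambda-1+\alpha)(\lambda-\epsilon)=2\alpha c/r.\tag{2}$$
Under a minorization on $\{V\le R\}$ this applies with $r=R$, and so requires $R>2v_*$.

Qin and Hobert [9] studied the best rate obtainable from drift and minorization conditions and bounded it from below. Brown and Khare [8] recently determined it in the uniformly ergodic case $PV\le c$, that is, for $\epsilon=0$.

## 2. New results

Let $\mathcal M$ be the set of finitely supported probability measures on $[0,\infty)$ with mean at most $w_*$, and put
$$\chi=\sup_{m\in\mathcal M}m(\log\gamma)\in(-\infty,\infty].$$
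If $\log\gamma$ is concave, then $\chi=\log\gamma(w_*)$. For the profile in [1], $\chi=(1-w_*/r)\log(1-\alpha)<0$.

**Theorem 1 (threshold).** Let $\gamma$ be any profile.

(i) If $\chi<0$, there are constants $C,c_1>0$, depending only on $\epsilon,c,\gamma,C_\kappa$, such that every system satisfies
$$D_{\kappa\wedge1}(\mu P^n,\nu P^n)\le C\,(1+\mu(V)+\nu(V))\,e^{-c_1\sqrt{\log n}}\qquad(n\ge1).$$
Suppose also that $\kappa\ge\psi^p$ for a complete compatible metric $\psi$ and some $p\ge1$. Then $P$ has a unique invariant law $\pi$, and $\delta_xP^n\to\pi$ weakly for all $x$.

(ii) If $\chi>0$, some metric system has two invariant laws.

For bounded $\gamma$, define
$$\Lambda(s)=\inf_{\rho>0}\sup_{w\ge0}\gamma(w)^s\,\frac{1+\rho\tau(w)}{1+\rho w},\qquad \lambda_*=\inf_{s>0}\Lambda(s)^{1/(1+s)}.$$
For unbounded $\gamma$ with $\chi<0$, define $u_n$ by
$$G(u_n)=|\chi|Ln,\qquad G(u)=\int_0^u\log^+\gamma(e^t)\,dt.$$
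The function $G$ is convex, $G(0)=0$ and $G(u)/u\to\infty$. Hence $u_n\to\infty$ and $u_n=o(n)$.

**Theorem 2 (optimal rates).** Assume $\chi<0$.

(i) Let $\gamma$ be bounded. Then $\lambda_*<1$. For each $\lambda>\lambda_*$ there are $\iota\in(0,1)$ and $\rho>0$ such that $\beta_{\kappa_{\iota,\rho}}(P)\le\lambda$ for all systems. Conversely, for each $\lambda<\lambda_*$ there is a finite metric system with points $x,y$ such that, for **every** semi-distance $\phi$,
$$\beta_\phi(P)\ \ge\ \limsup_n D_\phi(\delta_xP^n,\delta_yP^n)^{1/n}\ \ge\ \lambda.$$

(ii) Let $\gamma$ be unbounded and $\delta>0$. If $\log\gamma(w)\le w^{o(1)}$ as $w\to\infty$, then every system satisfies
$$D_{\kappa\wedge1}(\mu P^n,\nu P^n)\le C_\delta\,(1+\mu(V)+\nu(V))\,e^{-(1-\delta)u_n}.$$
Conversely, with no growth restriction on $\gamma$, some metric system has points $x,y$ with
$$D_{\kappa\wedge1}(\delta_xP^n,\delta_yP^n)\ge e^{-(1+\delta)u_n}\quad\text{for all large }n.$$

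The upper bound in (i) is (1), optimized over its parameters. The new content of (i) is that no cost does better. Part (ii) shows that the hypotheses guarantee exponential convergence only when $\gamma$ is bounded. If $\gamma(w)=w^{k+o(1)}$ with $k>0$, then
$$u_n\sim\sqrt{2|\chi|Ln/k}.$$

*Example.* Let $X_{n+1}=X_n/2+b\sin(X_n^2)+\xi_{n+1}$, with $b>0$ and any integrable i.i.d. noise, possibly discrete. Take $V=|x|$ and $\kappa=|x-y|$. Then (D) and (C) hold with $\epsilon=1/2$, $c=b+\mathbb E|\xi_1|$ and $\gamma(w)=1/2+bw$. The upper bound in (ii) applies whenever $8bc<1$.

For total variation we normalize $\inf V=0$. Subtracting $\inf V$ from $V$ only decreases the ratios $c/R$ and $c/r$ below. For $a>0$ and a signed measure $\xi=\xi_+-\xi_-$ of total mass zero, put
$$\|\xi\|_a=\max\{\xi_+(1),\ \xi_+(V)/a,\ \xi_-(V)/a\}.$$
This is a norm, equivalent to the usual weighted norm $|\xi|(1+V)$.

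**Theorem 3 (total variation).** Assume (D) and $\inf V=0$, and let $\alpha\in(0,1]$. Suppose that $\|\delta_xP-\delta_yP\|_{\rm tv}\le1-\alpha$ on one of the following sets of pairs, and let $\lambda$ be the larger root of the corresponding equation.

(i) The set $\{V\le R\}^2$, where $R>v_*$:
$$(\lambda-1+\alpha)(\lambda-\epsilon)=\alpha c/R.\tag{3}$$

(ii) The set $\{\varpi\le r\}$, where $r>2v_*$:
$$(\lambda-1+\alpha)(\lambda-\epsilon-c/r)=\alpha c/r.\tag{4}$$

Then $\lambda<1$ and $P$ has a unique invariant law $\pi$. With $a=c/(\lambda-\epsilon)$,
$$\|\xi P\|_a\le\lambda\|\xi\|_a,\qquad \|\delta_xP^n-\pi\|_{\rm tv}\le\max\{1,V(x)/a\}\,\lambda^n.$$
In case (i), $\lambda$ is the best possible convergence rate whenever $\alpha\le1-c/R$, even if one assumes a minorization $\delta_xP\ge\alpha\nu$ on $\{V\le R\}$. In case (ii), $\lambda<\lambda_{\rm HM}$ always, and $1-\lambda$ is optimal up to a factor $1+o(1)$ as $\alpha\to0$.

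Case (ii) improves the rate under the same hypotheses as [1]. Case (i) removes the factor 2 from both (2) and the condition $R>2v_*$. At $\epsilon=0$ and $\alpha\le 1-c/R$, equation (3) becomes the equation of [8].

For instance, take $\epsilon=1/2$, $c=1$, $\alpha=1/10$ and a minorization on $\{V\le5\}$. Then (2) gives $0.983$, while the optimal rate (3) is $0.945$.

## 3. Upper bounds for general costs

**Lemma 4.** If $f:[0,\infty)\to\mathbb R$ and $\sup_{m\in\mathcal M}m(f)\le A<\infty$, there is $\theta\ge0$ with $f(w)\le A+\theta(w-w_*)$ for all $w\ge0$.

*Proof.* Let $\hat f(w)$ be the supremum of $m(f)$ over finitely supported laws on $[0,\infty)$ with mean at most $w$. This function is concave, nondecreasing and at least $f$. It is finite at the interior point $w_*$, hence everywhere. Take a supporting line at $w_*$. ∎

We use Zhang's theorem [10], also stated in [3, Lemma 3.1]: for a nonnegative l.s.c. cost on a Polish space, there is a Markov kernel on $S^2$ whose value at each $(x,y)$ is an optimal coupling of $\delta_xP$ and $\delta_yP$.

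Let $(X_k,Y_k)$ be the corresponding chain for $\kappa$, started from a coupling of $\mu$ and $\nu$, with filtration $(\mathcal F_k)$. Put
$$W_k=\varpi(X_k,Y_k),\qquad \kappa_k=\kappa(X_k,Y_k),\qquad \Sigma_{j,n}=\sum_{k=j}^{n-1}\log\gamma(W_k).$$
Then
$$\mathbb E[W_{k+1}\mid\mathcal F_k]\le\tau(W_k),\qquad \mathbb E[\kappa_{k+1}\mid\mathcal F_k]\le\gamma(W_k)\kappa_k.\tag{5}$$
Let $B=1+w_*+\mu(V)+\nu(V)$, so that $\mathbb EW_k\le B$ and $\mathbb E\kappa_k\le CB$ for all $k$. Constants $C$ do not depend on $n,\mu,\nu$. By (5), $(\kappa_ne^{-\Sigma_{j,n}})_{n\ge j}$ is a supermartingale. Hence
$$\mathbb E[\kappa_n;\ \Sigma_{j,n}\le-t]\le CBe^{-t}.\tag{6}$$
In the rest of this section, $\chi<0$.

### 3.1 Proof of Theorem 1(i)

A first-moment bound gives no uniform law of large numbers for $W_k$. We instead look backwards from time $n$ on many scales. One good scale suffices.

By Lemma 4, $\log\gamma(w)\le\chi+\theta(w-w_*)$. Choose $\delta>0$ with $3\theta\delta\le|\chi|/2$. For integers $K\ge2$ and $J\ge1$ with $K^J\le n$, put
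$$T_l=\sum_{k=n-K^l}^{n-1}W_k\qquad(0\le l\le J).$$
If $T_l\le(w_*+3\delta)K^l$, then $\Sigma_{n-K^l,n}\le-|\chi|K^l/2$. Let $A$ be the event that $T_l>(w_*+3\delta)K^l$ for all $1\le l\le J$. By (6),
$$\mathbb E[\kappa_n;A^c]\le CBJ/K.$$

By Markov's inequality, outside an event of probability at most $CBJ/K$ we have
$$T_{l-1}\le\delta K^l\quad\text{and}\quad W_{n-K^l}\le(1-\epsilon)\delta K^l\qquad(1\le l\le J).$$
Outside that event, $A$ implies all the events
$$A_l=\{W_{n-K^l}\le(1-\epsilon)\delta K^l,\ \ T_l-T_{l-1}>(w_*+2\delta)K^l\},\qquad1\le l\le J.$$
Iterating (5) gives $\mathbb E[T_l\mid\mathcal F_{n-K^l}]\le W_{n-K^l}/(1-\epsilon)+w_*K^l$. Therefore
$$\mathbb P(A_l\mid\mathcal F_{n-K^l})\le q:=\frac{w_*+\delta}{w_*+2\delta}<1.$$
The events $A_{l+1},\dots,A_J$ belong to $\mathcal F_{n-K^l}$, so $\mathbb P(\bigcap_lA_l)\le q^J$. Thus
$$\mathbb E[\kappa_n\wedge1]\le q^J+CBJ/K.$$
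For $n\ge3$, take $J=\lfloor\sqrt{\log n}\rfloor$ and $K=\lfloor e^{\sqrt{\log n}}\rfloor$. This proves the estimate.

Now suppose $\kappa\ge\psi^p$, and let $\mu_n=\delta_xP^n$. Since $\mu_k(V)\le b_x:=V(x)+v_*$ for all $k$, the estimate gives
$$e_n:=\sup_kD_{\kappa\wedge1}(\mu_n,\mu_{n+k})\to0.$$
So $(\mu_n)$ is Cauchy for $D_{\psi\wedge1}$ and has a weak limit $\pi$. Lower semicontinuity gives $\pi(V)\le b_x$ and $D_{\kappa\wedge1}(\mu_n,\pi)\le e_n$.

Run the coupled chain for one step from an optimal coupling for $D_{\kappa\wedge1}(\mu_n,\pi)$. For every $R>0$,
$$D_{\kappa\wedge1}(\mu_{n+1},\pi P)\le\mathbb E[1\wedge\gamma(W_0)\kappa_0]\le 2b_x/R+(1\vee\gamma(R))\,e_n.$$
Hence $\mu_{n+1}\to\pi P$ weakly, and $\pi P=\pi$. The estimate also shows that $\pi$ does not depend on $x$. By dominated convergence, any invariant law $\pi'$ satisfies $\pi'=\lim\pi'P^n=\pi$. ∎

### 3.2 The upper bound in Theorem 2(i)

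As in [1–3], Hölder's inequality and (5) bound $\beta_{\kappa_{\iota,\rho}}(P)$ by (1). Substituting $\iota=s/(1+s)$ shows that the infimum of (1) is $\lambda_*$. To get $\lambda_*<1$, we prove that every bounded profile satisfies
$$\limsup_{s\downarrow0}s^{-1}\log\Lambda(s)\le\chi.\tag{7}$$

Let $\delta>0$. Adding $\delta w/w_*$ to the line in Lemma 4 gives $\theta>0$ with $\log\gamma(w)\le\chi+\delta+\theta(w-w_*)$. Take $\rho=s\theta/(1-\epsilon)$. Since $\log(1+t)\le t$,
$$\frac1s\log\Big(\gamma(w)^s\frac{1+\rho\tau(w)}{1+\rho w}\Big)\le\log\gamma(w)-\theta\,\frac{w-w_*}{1+\rho w}.$$
Choose $M$ with $\theta(M-w_*)>\sup\log\gamma-\chi$. On $[0,M]$ the right side is at most $\chi+\delta+o(1)$, uniformly as $s\to0$. The last fraction increases in $w$, so on $[M,\infty)$ the right side is at most $\chi$ for small $s$. This proves (7). ∎

We record a consequence for general $\gamma$. Let $\tilde\gamma\le\gamma$ be a bounded profile and $\delta>0$. By (7) for $\tilde\gamma$, there are $s,\rho>0$ for which
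$$(1+\rho W_n)\,e^{-s(\chi+\delta/2)n}\prod_{k<n}\tilde\gamma(W_k)^s$$
is a supermartingale. Hence
$$\mathbb P\Big(\sum_{k<n}\log\tilde\gamma(W_k)>(\chi+\delta)n\Big)\le CBe^{-n/C}.\tag{8}$$

### 3.3 The upper bound in Theorem 2(ii)

Write $g=\log^+\gamma$. The growth assumption gives $G(u)\le e^{o(u)}$, so $\log n=o(u_n)$. Fix $\delta\in(0,1/5)$. Choose $R\ge1$ so large that
$$L':=-\log(\epsilon+2c/R)\ge(1-\delta)L.$$
Then $\mathbb E[W_{k+1}\mid\mathcal F_k]\le e^{-L'}(W_k\vee R)$.

*Step 1: one excursion.* Let $t_0=-1$ and $t_{i+1}=\min\{k>t_i:W_k\le R\}$. The process $W_ke^{L'(k-t_i)}$, $k\ge t_i+1$, stopped at $t_{i+1}$, is a nonnegative supermartingale. It would diverge on $\{t_{i+1}=\infty\}$, so all the $t_i$ are almost surely finite. Put
$$U_i=\max_{t_i<k<t_{i+1}}\big(\log W_k+L'(k-t_i)\big),$$
with $U_i=0$ if the range is empty. Then $U_i$ is $\mathcal F_{t_{i+1}}$-measurable. For $u\ge0$, the maximal inequality gives
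$$\mathbb P(U_0>u)\le Be^{-u}/\epsilon,\qquad \mathbb P(U_i>u\mid\mathcal F_{t_i})\le Re^{-u}\quad(i\ge1).\tag{9}$$
For $k=t_i+j$ inside the excursion, $0\le\log W_k\le U_i-jL'$. Thus $L'g(W_k)$ is at most the integral of $g(e^t)$ over $[U_i-jL',\,U_i-(j-1)L']$. Summing over $j$,
$$\sum_{t_i<k<t_{i+1}}g(W_k)\le G(U_i)/L'.\tag{10}$$

*Step 2: truncation.* By (9) and $G(u)\le e^{o(u)}$, we can fix $M>R$ such that $\gamma(M)\ge1$ and
$$\mathbb E\big[G(U_i)e^{(1-\delta)U_i}1_{\{U_i>\log M\}}\mid\mathcal F_{t_i}\big]\le\delta|\chi|L\qquad(i\ge1).\tag{11}$$
Put $H_i=G(U_i)1_{\{\log M<U_i\le u_n\}}$. We have
$$\log\gamma(w)\le\log\gamma(w\wedge M)+g(w)1_{\{w>M\}},$$
and only excursions with $i<n$ meet $[0,n-1]$. So on the event $\{\max_{i<n}U_i\le u_n\}$, (10) gives
$$\Sigma_{0,n}\le\sum_{k<n}\log\gamma(W_k\wedge M)+\frac1{L'}\sum_{i<n}H_i.$$
By (8), the first sum is at most $-(1-\delta)|\chi|n$, except with probability $CBe^{-n/C}$. Since $(1-2\delta)|\chi|L'n\ge(1-3\delta)G(u_n)$,
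$$\mathbb P(\Sigma_{0,n}>-\delta|\chi|n)\le CBe^{-n/C}+CBne^{-u_n}+\mathbb P\Big(\sum_{i<n}H_i>(1-3\delta)G(u_n)\Big).\tag{12}$$

*Step 3: summing the excursions.* We use a truncated exponential moment, as is classical for heavy-tailed sums [11]. Let $s=(1-\delta)u_n/G(u_n)$. Convexity of $G$ gives $sH_i\le(1-\delta)U_i$. By (9), $\mathbb Ee^{sH_0}\le CB$. By (11) and $e^x\le1+xe^x$,
$$\mathbb E[e^{sH_i}\mid\mathcal F_{t_i}]\le e^{s\delta|\chi|L}\qquad(i\ge1).$$
Thus $\mathbb E\exp(s\sum_{i<n}H_i)\le CBe^{s\delta G(u_n)}$. The last term in (12) is therefore at most
$$CBe^{-(1-4\delta)sG(u_n)}\le CBe^{-(1-5\delta)u_n}.$$
Combining (6) and (12), and using $u_n=o(n)$ and $\log n=o(u_n)$, we obtain
$$\mathbb E[\kappa_n\wedge1]\le CBe^{-(1-5\delta)u_n}.$$
Since $\delta$ is arbitrary, this is the claim. ∎

## 4. Extremal systems

The difficulty in the lower bounds is that (C) must hold for all pairs of states, including pairs with different values of $V$. We let $V$ be driven by a finite chain that contracts as fast as we wish in a suitable metric.

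### 4.1 The construction

A *block* of length $N$ is a random vector $(\omega_0,\dots,\omega_{N-1})$ taking finitely many values, with $\omega_0=0$, $\omega_k\ge0$ and
$$\mathbb E[\omega_{k+1}\mid\omega_0,\dots,\omega_k]\le\tau(\omega_k).$$
Its *gain* is $\Gamma=\prod_{k<N}\gamma(\omega_k)$. A concatenation of independent blocks is a block.

For $m\in\mathcal M$, the *$m$-chain* starts at $0$, stays put with probability $\epsilon$, and otherwise draws a new state from $m$. Its initial segments are blocks, and its law at time $k$ is $\epsilon^k\delta_0+(1-\epsilon^k)m$.

Given a block and $\eta\in(0,1)$, define an *environment* $(\mathcal T,Q)$ as follows. The set $\mathcal T$ contains the histories $z=(w_0,\dots,w_k)$, $k<N$, of positive probability. Such a history has depth $|z|=k$ and value $w(z)=w_k$. The root is $o=(0)$. There is one more state $\dagger$, with $|\dagger|=N$ and $w(\dagger)=0$.

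Under $Q$, the chain *restarts* at $o$ with probability $\eta$. Otherwise it *advances*: it extends its history by the conditional law of the block if $|z|<N-1$, and goes to $\dagger$ if $|z|\ge N-1$. This finite chain is irreducible, and $Qw\le\epsilon w+2c$.

**Lemma 5.** Let $P$ be a kernel on a countable set $S$, and let $z:S\to\mathcal T$ map each $P(x,\cdot)$ to $Q(z(x),\cdot)$. Let $d:S\to[0,1]$ vanish at exactly one point of each fibre of $z$, called its centre. Let $v:S\to[0,\infty)$ vanish at the centres. Suppose that
$$Pd(x)\le\gamma\big(w(z(x))+v(x)\big)\,d(x).\tag{13}$$
Then there is a bounded complete metric $\kappa$ on $S$ for which $V=\frac12w\circ z+v$ is l.s.c. and (C) holds. The set of centres is absorbing, and for every centre $y$,
$$D_{\kappa\wedge1}(\delta_xP^n,\delta_yP^n)\ge P^nd(x).\tag{14}$$

*Proof.* Let $\sigma=1\wedge\gamma(0)$ and $h(z)=2\sigma^{|z|-N}\ge2$. For $x\ne y$, put
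$$\kappa(x,y)=\begin{cases}d(x)+d(y),&z(x)=z(y),\\ \max\{h(z(x)),h(z(y))\},&z(x)\ne z(y).\end{cases}$$
The first formula is a metric of diameter at most 2 on each fibre. The second is an ultrametric between fibres, with values at least 2. So $\kappa$ is a bounded metric.

A Cauchy sequence eventually stays in one fibre, and is either eventually constant or converges to the centre. Points other than centres are isolated, and each centre minimizes $V$ on its fibre. Hence $\kappa$ is complete and $V$ is l.s.c.

If $x\ne y$ share a fibre, couple their moves so that the environments agree. By (13), the expected distance is at most
$$Pd(x)+Pd(y)\le\gamma(\varpi(x,y))\,\kappa(x,y),$$
because $\varpi(x,y)=w(z(x))+v(x)+v(y)$.

If $x,y$ lie in different fibres, then $\kappa(x,y)\ge2/\sigma$. Couple them so that both restart or both advance. Either they land in one fibre, at distance at most 2, or their minimal depth increases by one. In both cases the new distance is at most $\sigma\kappa(x,y)$. This proves (C).

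Finally, (13) shows that $\{d=0\}$ is absorbing, and $|d(x)-d(y)|\le\kappa(x,y)\wedge1$ gives (14). ∎

### 4.2 The lower bound in Theorem 2(i)

Put $\bar\gamma=\sup\gamma$. Taking $w=w_*$ in the definition of $\Lambda$ shows that $\lambda_*>0$.

*Step 1. If $s>0$ and $0<\Lambda'<\Lambda(s)$, there are $a>0$ and blocks of every length $N$ with $\mathbb E\Gamma^s\ge a(\Lambda')^N$.*

Increasing $\Lambda'$ slightly, we may assume $\Lambda'\ne\epsilon\bar\gamma^s$. If $\Lambda'<\epsilon\bar\gamma^s$, choose $w$ with $\epsilon\gamma(w)^s>\Lambda'$ and $m\in\mathcal M$ charging $w$. The event that the $m$-chain moves to $w$ at once and stays there gives the claim.

If $\Lambda'>\epsilon\bar\gamma^s$, consider the bounded positive function
$$f=\frac{(1-\epsilon)\gamma^s}{\Lambda'-\epsilon\gamma^s}.$$
Suppose $m(f)\le1$ for all $m\in\mathcal M$. Lemma 4 gives $\theta\ge0$ with $\ell(w):=1+\theta(w-w_*)\ge f(w)$. Since $\ell\circ\tau=\epsilon\ell+1-\epsilon$, this says that $\gamma^s\,\ell\circ\tau\le\Lambda'\ell$. But $\ell$ is a positive multiple of $1+\rho w$ for some $\rho\ge0$. Hence $\Lambda(s)\le\Lambda'$, where the case $\rho=0$ follows by letting $\rho\downarrow0$. This is a contradiction.

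So $m(f)>1$ for some $m\in\mathcal M$, and then
$$\gamma^s\big(\epsilon f+(1-\epsilon)m(f)\big)\ge\Lambda'f.$$
Iterating along the $m$-chain gives $\mathbb E[\Gamma^sf(\omega_N)]\ge(\Lambda')^Nf(0)$. Since $f$ is bounded, the claim follows.

*Step 2. If $0<\lambda<\lambda_*$, there are arbitrarily long blocks with*
$$\mathbb P(\Gamma\ge\lambda^N)\ge\lambda^N.\tag{15}$$

Let $\mathcal K\subset\mathbb R^2$ be the closure of the set of $(x,y)$ such that some block, of some length $N$, has $\mathbb P(\Gamma\ge e^{Nx})\ge e^{Ny}$. Given blocks of lengths $N$ and $N'$, concatenate $N'$ copies of the first and $N$ copies of the second. This shows that $\mathcal K$ is midpoint convex, hence convex. It is also nonempty and stable under decreasing either coordinate.

Suppose $(\log\lambda_*,\log\lambda_*)\notin\mathcal K$. Separation gives $\iota\in[0,1]$ and $0<\lambda'<\lambda_*$ such that
$$\iota x+(1-\iota)y\le\log\lambda'\quad\text{on }\mathcal K.$$
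Also $(x+y)/2\le\frac12\log\bar\gamma$ on $\mathcal K$. Taking a convex combination with small weight on this second inequality, we may assume $0<\iota<1$.

Put $s=\iota/(1-\iota)$. Every block then satisfies $\mathbb P(\Gamma^s\ge t)\le(\lambda')^{(1+s)N}/t$ for all $t>0$. Integrating over $[\gamma(0)^{sN},\bar\gamma^{sN}]$, and using the same bound at $t=\gamma(0)^{sN}$, we get
$$\mathbb E\Gamma^s\le\big(1+sN\log(\bar\gamma/\gamma(0))\big)(\lambda')^{(1+s)N}.$$
Since $(\lambda')^{1+s}<\Lambda(s)$, this contradicts Step 1. So $(\log\lambda_*,\log\lambda_*)\in\mathcal K$, and some block satisfies (15). Concatenating copies of it gives arbitrarily long ones.

*Step 3: the chain.* Take a block satisfying (15) with $N\ge2$. Let $E=\{\Gamma\ge\lambda^N\}$, $p=\mathbb P(E)$ and $\eta=1/N$. Over each $z\in\mathcal T$ place a centre. Over each history $z$ with $\mathbb P(E\mid z)>0$ place one more point $z^\bullet$, with
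$$d(z^\bullet)=a\,\mathbb P(E\mid z)\prod_{k<|z|}\gamma(w_k).$$
Here $a>0$ is small enough that $d\le1$. Take $v=0$.

The environment moves by $Q$, and the chain goes to the centre of the new fibre, with two exceptions.

- From $z^\bullet$ with $|z|<N-1$: if the environment advances to $z'$ and $z'^\bullet$ exists, the chain goes to $z'^\bullet$.
- From $z^\bullet$ with $|z|=N-1$: if the environment restarts, the chain goes to $o^\bullet$ with probability $\lambda^N/p$.

In the first case, $Pd(z^\bullet)=(1-\eta)\gamma(w(z))d(z^\bullet)$. In the second, $z\in E$, so
$$Pd(z^\bullet)=\eta a\lambda^N\le a\Gamma(z)=\gamma(w(z))d(z^\bullet).$$
Thus (13) holds, and (D) follows from $Qw\le\epsilon w+2c$. Lemma 5 yields a finite metric system. Moreover,
$$P^N(o^\bullet,\{o^\bullet\})=\eta(1-\eta)^{N-1}\lambda^N\ge\lambda^N/(eN).$$
On a finite set, any semi-distance $\phi$ is bounded below off the diagonal by a positive constant. So for a centre $y$,
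$$\limsup_nD_\phi(\delta_{o^\bullet}P^n,\delta_yP^n)^{1/n}\ge\lambda(eN)^{-1/N}.$$
The right side can be made arbitrarily close to $\lambda_*$. The left side is at most $\beta_\phi(P)$ by iteration. ∎

### 4.3 Proof of Theorem 1(ii) and of the lower bound in Theorem 2(ii)

Fix a real number $\chi'<\chi$. After mixing with $\delta_0$, we can choose $m\in\mathcal M$ with mean strictly below $w_*$ and $m(\log\gamma)>\chi'$. The environment built from the $m$-chain satisfies $Qw\le\epsilon w+2c'$ for some $c'<c$. Its stationary mean of $\log\gamma(w(z))$ is
$$\chi_Q=\sum_{k<N}\eta(1-\eta)^k\,\mathbb E\log\gamma(\omega_k)+(1-\eta)^N\log\gamma(0).$$
This tends to $m(\log\gamma)$ as $N\to\infty$ and then $\eta\to0$. Fix $N$ and $\eta$ with $\chi_Q>\chi'$.

Let $(Z_k)$ be this environment. Let $\zeta_k\ge0$ be i.i.d., countably valued and independent of $Z$, with $\mathbb E\zeta_1\le c-c'$. Define
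$$v_{k+1}=\epsilon v_k+\zeta_{k+1},\qquad d_{k+1}=1\wedge\big(\gamma(w(Z_k)+v_k)\,d_k\big).$$
Let $S$ consist of the countably many triples $(z,d,v)$ reachable from $\mathcal T\times\{1\}\times\{0\}$, together with centres $(z,0,0)$, which move among themselves by $Q$. Conditions (13) and (D) hold, so Lemma 5 gives a metric system. If $d_0=1$, induction shows that
$$\log d_n=\min_{0\le i\le n}\ \sum_{k=i}^{n-1}\log\gamma(w(Z_k)+v_k).\tag{16}$$

**The case $\chi>0$.** Take $\chi'=0$ and $\zeta_k=0$. One invariant law lives on the centres. For a second, we use Loynes' construction [12]. Take $(Z_k)_{k\in\mathbb Z}$ stationary and put
$$\log d_n=\min_{-\infty<i\le n}\ \sum_{k=i}^{n-1}\log\gamma(w(Z_k)).$$
Since $\chi_Q>0$, the ergodic theorem shows that the minimum is attained at some $i$. Then $(Z_n,d_n,0)$ is reachable from $(Z_i,1,0)$, so it lies in $S$. This process is a stationary $P$-chain with $d_n>0$. Its law is a second invariant law, which proves Theorem 1(ii).

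**The case $\chi<0$ with $\gamma$ unbounded.** Take $\chi'=(1+\delta)\chi$. Let $\mathbb P(\zeta_1=e^j)=a\,e^{-j}j^{-2}$ for integers $j\ge1$, with the remaining mass at $0$. For small $a>0$ we have $\mathbb E\zeta_1\le c-c'$. Start from $(o,1,0)$.

By the ergodic theorem, almost surely
$$\max_{i\le n}\Big|\sum_{k<i}\log\gamma(w(Z_k))-i\chi_Q\Big|=o(n).$$
Note that $\chi'<\min(0,\chi_Q)$. So for large $n$, with probability at least $1/2$, the sum of $\log\gamma(w(Z_k))$ over every subinterval of $[0,n-1]$ is at least $\chi'n$.

Put $j=\lceil(1+\delta)u_n\rceil$ and $q=\lfloor j/L\rfloor+1=o(n)$. Suppose in addition that $\zeta_{n-q}=e^j$. Then $v_{n-q+i}\ge e^{j-iL}\ge1$ for $0\le i<q$. Only a bounded number of these indices $i$ have $\gamma(e^{j-iL})<1$. Hence every partial sum of the last $q$ terms in (16) is at least $-C$, and their full sum is at least
$$\sum_{i<q}\log^+\gamma(e^{j-iL})-C\ \ge\ G(j)/L-C\ \ge\ |\chi'|n-C.$$
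The last step uses $G(j)\ge(1+\delta)G(u_n)$, which follows from convexity.

By (16), $d_n\ge e^{-C}$ on the intersection of these two independent events. Therefore, for large $n$,
$$\mathbb Ed_n\ge\tfrac12\,a\,e^{-C}e^{-j}j^{-2}\ge e^{-(1+2\delta)u_n}.$$
By (14), and since $\delta$ is arbitrary, this completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

As in Cañizo and Mischler [13], we work with signed measures of mass zero. The gain comes from bounding the moments of the two parts separately and choosing a new coupling of them at each step.

**The constants.** In case (i), let $p(a)=a/R$ for $0<a\le R$. In case (ii), let $p(a)=a/(r-a)$ for $0<a\le r/2$. The function $\epsilon+c/a$ is decreasing and equals 1 at $v_*$. The function $1-\alpha+\alpha p(a)$ is increasing and equals 1 at the right endpoint. So there is a unique $a$ strictly between these points with
$$\lambda:=\epsilon+c/a=1-\alpha+\alpha p(a)<1.\tag{17}$$
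Eliminating $a$ gives (3) or (4) with both factors positive, so $\lambda$ is the larger root. Equation (2) arises from (17) with $p(a)=2a/r$. Since $a/(r-a)<2a/r$ for $a<r/2$, we have $\lambda<\lambda_{\rm HM}$ in case (ii).

**A coupling bound.** We claim that if $p=p(a')<1$ and $\mu_1,\mu_2$ are probability measures with $\mu_i(V)\le a'$, then
$$\|\mu_1P-\mu_2P\|_{\rm tv}\le1-\alpha+\alpha p.\tag{18}$$
Let $U$ be uniform on $(0,1)$. Choose nonincreasing functions $F_i$ such that $F_i(U)$ has the law of $V$ under $\mu_i$. Then $F_i(t)\le a'/t$. By disintegration, any coupling of these two laws lifts to a coupling of $\mu_1$ and $\mu_2$.

In case (i), use $(F_1(U),F_2(U))$. Both coordinates are at most $R$ when $U>p$.

In case (ii), use the coupling from the Makarov–Rüschendorf bounds for sums [14]. Let $U'=U$ if $U\le p$, and $U'=1+p-U$ otherwise. Then $U'$ is uniform. For $U>p$, convexity gives
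$$F_1(U)+F_2(U')\le\frac{a'}U+\frac{a'}{1+p-U}\le\frac{a'}p+a'=r.$$

In both cases the pair lies in the set of the hypothesis with probability at least $1-p$. This proves (18).

**Contraction.** Let $\|\xi\|_a\le1$. Since $(\xi P)_\pm\le\xi_\pm P$, condition (D) gives
$$(\xi P)_\pm(V)\le\epsilon a+c=\lambda a.$$
For $x_0\in S$, the probability measures $\xi_\pm+(1-\xi_+(1))\delta_{x_0}$ have difference $\xi$, and their $V$-moments are at most $a+V(x_0)$. Apply (18) and let $V(x_0)\to0$. By (17), $(\xi P)_+(1)\le\lambda$. Hence $\|\xi P\|_a\le\lambda$.

Banach's fixed point theorem gives an invariant law $\pi$ with $\pi(V)<\infty$. By (D), $\pi(V)\le v_*<a$. So $\|\delta_x-\pi\|_a\le\max\{1,V(x)/a\}$. This gives the stated convergence bound, and uniqueness follows from it.

**Optimality in (i).** We adapt the example of [8] to $\epsilon>0$. Take states $0,1,2$ with $V(0)=V(1)=0$ and $V(2)=R'>R$. With $q=c/R'$, let
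$$P=\begin{pmatrix}1&0&0\\ \alpha&1-\alpha-q&q\\ 0&1-\epsilon-q&\epsilon+q\end{pmatrix}.$$
The entries are nonnegative when $\alpha\le1-c/R$. Condition (D) holds, and $\delta_xP\ge\alpha\delta_0$ on $\{V\le R\}$.

The rate of convergence to $\delta_0$ is the Perron root of the lower right $2\times2$ block. That block has characteristic polynomial
$$(t-1+\alpha)(t-\epsilon)-\alpha q.$$
As $R'\downarrow R$, its larger root tends to the larger root of (3).

**Asymptotic optimality in (ii).** Let $\alpha\le(1-\epsilon)/2$ and $b=1-\epsilon-\alpha$, so that $b\ge\alpha$. Fix $0<q<v_*/(r-v_*)$. Take $V(0)=v_*$, $V(1)=0$, $V(2)=v_*/q$ and
$$P=\begin{pmatrix}1&0&0\\ \alpha&1-\alpha-bq&bq\\ 0&(1-\epsilon)(1-q)&\epsilon+(1-\epsilon)q\end{pmatrix}.$$
Then $PV=\epsilon V+c$. The rows of states 0 and 1 have common mass $\alpha$. The rows of states 1 and 2 have common mass at least $b\ge\alpha$. The remaining pair has $V(0)+V(2)>r$. So the hypotheses of (ii) hold.

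The vector $(1-q,q)$ is a left eigenvector of the lower right block, with eigenvalue $1-\alpha(1-q)$. Letting $q\uparrow v_*/(r-v_*)$, we see that no rate valid for all chains has a gap larger than
$$\alpha\,\frac{r-2v_*}{r-v_*}.$$
By (17), our gap is $1-\lambda=\alpha(r-2a)/(r-a)$, and $a\to v_*$ as $\alpha\to0$. ∎

## 6. Cases left open

Theorem 1 does not decide the borderline case $\chi=0$. When $\log\gamma$ grows like a power of $w$, we prove convergence but do not identify its rate. In Theorem 3(i) we do not claim optimality for $\alpha>1-c/R$; in that range [8] has a smaller rate when $\epsilon=0$. In Theorem 3(ii) we prove optimality only to first order in $\alpha$.
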